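\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\title{A short proof for the largest eigenvalue of\\ sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Krivelevich and
Sudakov that, for every $p(n)$, the largest eigenvalue of $G(n,p)$ is
almost surely $(1+o(1))L$. Here $L=\max\{\sqrt{\Delta},np\}$, $\Delta$ is
the maximum degree, and the $o(1)$ term vanishes as $L$ grows. The proof
replaces the decomposition of the graph by one inequality valid for all
graphs, and it bounds the error by $O(L^{3/4})$.
\end{abstract}

\section{Introduction}
For a graph $G$ on $n$ vertices, write $A$ for its adjacency matrix,
$\lambda_1=\lambda_1(G)$ for the largest eigenvalue of $A$, and $\Delta$
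for its maximum degree. In the {\em random graph} $G(n,p)$ the
${n\choose 2}$ possible edges are chosen independently, each with
probability $p=p(n)$. An event holds {\em almost surely} (a.s.) if its
probability approaches one as $n\to\infty$.

When $np\gg\log n$ the random graph is nearly regular, and so
$\lambda_1=(1+o(1))np$. For constant $p$, F\"uredi and Koml\'os \cite{FK}
found the limit distribution of $\lambda_1$. In sparser graphs a single
vertex can matter more than the average degree, since a star with $\Delta$
edges has eigenvalue $\sqrt\Delta$. Krivelevich and Sudakov \cite{KS}
showed that, for all $p$, the larger of these two contributions determines
$\lambda_1$ asymptotically. Their proof treats three ranges of $p$
separately. In the hardest range it cuts the graph into six subgraphs. It
uses the asymptotic value of $\Delta$, structural lemmas on components,
cycles and vertices of high degree, and eigenvalue bounds for forests and
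bipartite graphs.

Such decompositions also underlie the work of Soshnikov and Sudakov
\cite{SS} on the hypercube and that of Bhattacharya, Bhattacharya and
Ganguly \cite{BBG} on large deviations. Benaych-Georges, Bordenave and
Knowles \cite{BBK} described many extreme eigenvalues for
$1\le np\ll\log n$ by separating stars and applying a norm estimate of Le,
Levina and Vershynin \cite{LLV} to what remains. Much finer results, with
longer proofs, are known in particular ranges of $p$; see, e.g.,
\cite{ADK,HM}.

Our purpose is to prove the theorem of \cite{KS} without decomposing the
graph. We obtain it in the following quantitative form.

\begin{theo}\label{main}
There is an absolute constant $C$ such that, for every $p=p(n)$, the random
graph $G=G(n,p)$ almost surely satisfies
$$
|\lambda_1(G)-L|\le CL^{3/4},\qquad\mbox{where }\
L=\max\big\{\sqrt\Delta,np\big\}.
$$
In particular $\lambda_1(G)=(1+o(1))L$, with an $o(1)$ term that tends to
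zero as $L\to\infty$.
\end{theo}

Let $c(u,v)$ be the number of common neighbors of $u$ and $v$, and let
$y_+=\max\{y,0\}$. The proof rests on the observation that for every graph
and every real $r$,
\begin{equation}\label{key}
(\lambda_1-r)(\lambda_1^2-\Delta)\ \le\
\max_v\sum_{u\ne v}c(u,v)\,\big(\deg(u)-r\big)_+ .
\end{equation}
The two factors on the left account for the two terms in the definition of
$L$, so we never need to know which term is larger. If $r\le(1+o(1))L$ and
$\lambda_1\ge(1+\epsilon)L$, then the left side is at least of order $L^3$.
A union bound shows that for a suitable such $r$ the right side is
$O(L^{5/2})$. Because of this gap, crude estimates suffice throughout.

Several ingredients have precedents. Bounding a polynomial in $\lambda_1$
by row sums, through a nonnegative eigenvector, is a method of Ellingham
and Zha \cite{EZ}. The closest relative of (\ref{key}) that we know is the
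bound of Liu and Weng \cite{LW}, which can be written as
$(\lambda_1-r)(\lambda_1+1)\le\sum_u(\deg(u)-r)_+$, with $r$ a vertex degree
and the sum taken over the whole graph. The idea that high degrees cannot
accumulate within distance two of a vertex, and its proof by counting
trees, come from \cite{KS}; Lemma \ref{local} below is a weighted version.
Lemmas \ref{sum} and \ref{maxdeg} are standard computations (compare
\cite{BBK} and \cite{BBG}, respectively), which we carry out in full.

Section 2 contains the estimates on the degrees of $G(n,p)$. In Section 3
we prove (\ref{key}) and deduce the theorem. Section 4 closes with some
remarks, including the case of the hypercube.

Logarithms are to base $e$, and the constants implicit in $O(\cdot)$ are
absolute. We assume that $p>0$ and that $n$ is large, and we use the
estimates $(a/b)^b\le{a\choose b}\le(ea/b)^b$ for $1\le b\le a$.

\section{Some properties of the degrees}
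Fix an integer $K\ge16$ so large that all $\ell\ge K$ satisfy
\begin{equation}\label{K}
16\ell\le e^{\sqrt\ell/8}\qquad\mbox{and}\qquad
\ell^2\le e^{\ell^{1/4}/8-1}.
\end{equation}
Call an integer $\ell=\ell(n)$ {\em admissible} if $\ell\ge K$ and
$\ell-\ell^{3/4}\ge np$. Throughout this section $G=G(n,p)$, $\ell$ is
admissible, and $z=\ell/(np)>1$. We begin with a Chernoff bound for a sum
of degrees.

\begin{lemma}\label{sum}
For every fixed set $T$ of $t$ vertices and every $m\ge0$,
$$
\Pr\Big[\sum_{u\in T}\deg(u)\ge\ell t+m\Big]\le
z^{-m/2}e^{-t\sqrt\ell/4}.
$$
\end{lemma}

\noindent
{\bf Proof.}\, Let $S=\frac12\sum_{u\in T}\deg(u)$. A pair of vertices
$ij$, if it is an edge, contributes
$a_{ij}=\frac12|\{i,j\}\cap T|\in[0,1]$ to $S$. The numbers $a_{ij}$ add up
to at most $tn/2$. Since $z^a-1\le a(z-1)$ for $a\in[0,1]$,
$$
{\bf E}\,z^S=\prod_{i<j}\big(1+p(z^{a_{ij}}-1)\big)\le
e^{tnp(z-1)/2}=e^{t(\ell-np)/2}.
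$$
By Markov's inequality, $\Pr[S\ge(\ell t+m)/2]\le z^{-m/2}e^{-th/2}$, where
$$
h=\ell\log z-(\ell-np)=\int_{np}^{\ell}\frac{\ell-y}{y}\,dy\ge
\frac{(\ell-np)^2}{2\ell}\ge\frac{\sqrt\ell}{2}.\quad\Box
$$

\bigskip

The next two lemmas have complementary hypotheses. Either the right side of
(\ref{key}) is small for $r=\ell+4$, or $\sqrt\Delta$ is at least $\ell$.

\begin{lemma}\label{local}
Put $x(u)=(\deg(u)-\ell-4)_+$. If $z^{\ell^{5/2}}\ge n^4$, then almost
surely every vertex $v$ satisfies
$$
\sum_{u\ne v}c(u,v)\,x(u)\le2\ell^{5/2}.
$$
\end{lemma}

\noindent
{\bf Proof.}\, If $np\ge n^{1/7}$, then Lemma \ref{sum} with $t=1$ and
$m=0$ shows that $x$ vanishes identically, except with probability
$ne^{-\sqrt\ell/4}=o(1)$. So let $np<n^{1/7}$. The expected number of
copies of $K_{2,3}$ is at most $n^5p^6<n^{-1/7}$, so a.s. $c(u,v)\le2$ for
all $u\ne v$. It is therefore enough to show that a.s., for every $v$, the
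values of $x$ at distance one or two from $v$ add up to at most
$m=\ell^{5/2}$.

Suppose that this fails at $v$, and let $T\ne\emptyset$ be the set of
vertices $u$ at distance one or two from $v$ with $x(u)>0$. Then
$\sum_{u\in T}\deg(u)\ge(\ell+4)|T|+m$. Join $v$ to each vertex of $T$ by a
shortest path, and take a spanning tree $F$ of the union of these paths.
The number $s$ of edges of $F$ satisfies $1\le s\le2|T|$. Deleting these
edges lowers the degree sum of $T$ by at most $2s\le4|T|$. Hence
$$
F\subseteq G\qquad\mbox{and}\qquad
\sum_{u\in T}\deg_{G-E(F)}(u)\ge\ell|T|+m.
$$
For fixed $F$ and $T$ these two events are independent. The first has
probability $p^s$. Degrees in $G-E(F)$ do not exceed those in $G$, so by
Lemma \ref{sum} the second has probability at most
$z^{-m/2}e^{-|T|\sqrt\ell/4}\le n^{-2}e^{-s\sqrt\ell/8}$. By Cayley's
formula there are at most ${n\choose s+1}(s+1)^{s-1}\le(en)^{s+1}$ choices
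for $F$, and then at most $2^{s+1}$ choices for $T\subseteq V(F)$. Using
$np\le\ell$ and (\ref{K}), we bound the probability of failure by
$$
\sum_{s\ge1}(2en)^{s+1}p^s\,n^{-2}e^{-s\sqrt\ell/8}\le
\frac{2e}{n}\sum_{s\ge1}\Big(2e\ell\,e^{-\sqrt\ell/8}\Big)^s
\le\frac{2e}{n}.\quad\Box
$$

\bigskip

\begin{lemma}\label{maxdeg}
If $z^{\ell^{5/2}}<n^4$, then almost surely $\Delta\ge\ell^2$.
\end{lemma}

\noindent
{\bf Proof.}\, Let $k=\ell^2$. Admissibility gives
$\log z\ge-\log(1-\ell^{-1/4})\ge\ell^{-1/4}$. Thus $\ell^{9/4}<4\log n$,
and in particular $k\le n/2$ and $p\le\ell/n\le1/2$. It also follows, by
(\ref{K}), that $z^{\sqrt\ell/8-1}\ge e^{\ell^{1/4}/8-1}\ge\ell^2$.

Fix a set $W$ of $\lceil n/2\rceil$ vertices. Each vertex outside $W$,
independently of the others, has exactly $k$ neighbors in $W$ with
probability
$$
q\ge\Big(\frac{np}{2k}\Big)^k(1-p)^n\ge(2\ell z)^{-k}e^{-2\ell}
\ge(\ell^2z)^{-k}\ge z^{-\ell^{5/2}/8}>n^{-1/2}.
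$$
Therefore $\Pr[\Delta<k]\le(1-n^{-1/2})^{\lfloor n/2\rfloor}=o(1)$.
$\quad\Box$

\section{The proof of the theorem}
We need the following facts about eigenvalues, of which the first is
classical.

\begin{prop}\label{det}
Let $G$ be any graph on $n$ vertices, with maximum degree $\Delta$.

\noindent
$(i)$\, $\lambda_1\ge\sqrt\Delta$ and $\lambda_1\ge2|E(G)|/n$.

\noindent
$(ii)$\, Inequality (\ref{key}) holds for every real $r$.
\end{prop}

\noindent
{\bf Proof.}\, By the Perron--Frobenius theorem, $\lambda_1$ is the
spectral radius of $A$ and has a nonnegative eigenvector $f$. Normalize it
so that $\sum_vf(v)=1$.

\noindent
(i)\, The largest eigenvalue $\lambda_1^2$ of $A^2$ is at least each
diagonal entry of $A^2$, and these entries are the degrees. The average
degree is the Rayleigh quotient of the all-one vector ${\bf 1}$.

\noindent
(ii)\, Let $x(u)=(\deg(u)-r)_+$, and let $M$ be the right side of
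(\ref{key}). Coordinatewise we have
$$
A{\bf 1}\le r{\bf 1}+x\qquad\mbox{and}\qquad A^2x\le\Delta x+M{\bf 1},
$$
the latter because $(A^2x)(v)=\deg(v)x(v)+\sum_{u\ne v}c(u,v)x(u)$ and
$x\ge0$. Taking inner products with $f$ gives
$$
\lambda_1-r\le\langle f,x\rangle\qquad\mbox{and}\qquad
(\lambda_1^2-\Delta)\langle f,x\rangle\le M.
$$
Multiply the first inequality by $\lambda_1^2-\Delta$, which is nonnegative
by (i), and apply the second. $\quad\Box$

\bigskip

\noindent
{\bf Proof of Theorem \ref{main}.}\,
On the event $L<1$ the graph has no edges, and $|\lambda_1-L|=L\le L^{3/4}$.
So we need only consider outcomes with $L\ge1$, for which additive
constants are absorbed in $O(L^{3/4})$.

The average degree of $G$ has mean $np-p$ and variance at most $2p$. If
$np\ge1$, then by Chebyshev's inequality it is at least $np-1-(np)^{3/4}$
with probability at least $1-2/n$. If $np<1$, then $L=\sqrt\Delta$. In both
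cases Proposition \ref{det}(i) shows that a.s. $\lambda_1\ge L-2L^{3/4}$.

For the upper bound, let $\ell$ be the least admissible integer with
$(\ell/np)^{\ell^{5/2}}\ge n^4$. It depends only on $n$ and $p$. We claim
that a.s.
\begin{equation}\label{ell}
\ell\le L+O(L^{3/4}).
\end{equation}
Let $j=\ell-1$. The claim is trivial if $j<K$, so let $j\ge K$. If $j$ is
not admissible, then $j-j^{3/4}<np$. If $j$ is admissible, then by the
minimality of $\ell$ Lemma \ref{maxdeg} applies to $j$, and a.s.
$j\le\sqrt\Delta$. Either way $j-j^{3/4}\le L$. As $j\ge16$, this gives
$j\le2L$ and then $j\le L+(2L)^{3/4}$, proving (\ref{ell}).

Now write $\lambda_1=\max\{\ell+4,\sqrt\Delta\}+\delta$. If $\delta>0$, then
(\ref{key}) with $r=\ell+4$ and Lemma \ref{local} give, almost surely,
$$
\delta^2\ell\le(\lambda_1-\ell-4)\big(\lambda_1-\sqrt\Delta\big)
\big(\lambda_1+\sqrt\Delta\big)\le2\ell^{5/2}.
$$
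Hence a.s. $\delta\le\sqrt2\,\ell^{3/4}$, and by (\ref{ell}) we conclude
that $\lambda_1\le L+O(L^{3/4})$. $\quad\Box$

\section{Concluding remarks}
All the failure probabilities above tend to zero uniformly in $p$. The
exponent $3/4$ was chosen for convenience, and we do not claim that it is
optimal. It would be interesting to find the best error term valid for all
$p$, especially when $np$ is close to $\sqrt\Delta$.

The same argument proves the theorem of Soshnikov and Sudakov \cite{SS},
again with error $O(L^{3/4})$. There $G$ is obtained by keeping each edge
of the $n$-dimensional cube, which has $N=2^n$ vertices, independently with
probability $p$. Lemma \ref{sum} is unchanged, and $n^4$ is replaced by
$N^4$ everywhere. In Lemma \ref{local} the bound $c(u,v)\le2$ is automatic.
The cube contains at most $N(4n)^s$ trees with $s$ edges (choose a root, a
plane tree, and a direction for each edge), so the union bound gives $2/N$.
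In Lemma \ref{maxdeg} we get $\ell^{9/4}<4\log N$, which still forces
$k\le n$ and $p\le1/2$. The $N/2$ vertices on one side of the cube have
independent degrees, each equal to $k$ with probability at least
$(np/k)^k(1-p)^n>N^{-1/2}$. Finally, the average degree has mean $np$ and
variance at most $2np/N$, and the rest of Section 3 applies as written.

\end{document}
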